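\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\HH{{\mathbb H}}
\def\KK{{\mathbb K}}
\def\PP{{\mathbf P}}
\def\G{{\mathcal G}}
\def\dd{{\rm d}}
\def\e{{\rm e}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\allowdisplaybreaks
\numberwithin{equation}{section}
\begin{document}

\title[The sharp threshold for Poisson stable solutions]
{The sharp threshold for Poisson stable solutions of stochastic differential equations with L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider semilinear stochastic equations in a Hilbert space, with an arbitrary $C_0$-semigroup and a multiplicative L\'evy noise whose large jumps need only have a logarithmic moment. For each $p\in[0,2]$ we form an explicit exponent $\lambda_p$ from the semigroup bound and the Lipschitz constants. If $\lambda_0<0$, exactly one solution on $\R$ is bounded in probability. It is exponentially stable, and it inherits the recurrence of the coefficients, from periodicity to Poisson stability. If $\lambda_p<0$ and the large jumps have a $p$-th moment, the same holds in $p$-th mean. These conditions are optimal for every value of the semigroup constant: under a mild nondegeneracy assumption on the noise, we construct a counterexample whenever $\lambda_p\ge0$.
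\end{abstract}
\maketitle

\section{Introduction}

Periodic, quasi-periodic, almost periodic, almost automorphic and Birkhoff recurrent motions are all instances of Poisson stability. Shcherbakov \cite{Sch} showed that one can transfer these properties from an equation to a solution all at once, by comparing the sequences of time shifts along which the two converge.

For equations with Gaussian noise, almost periodicity in distribution is studied, for example, by Kamenskii, Mellah and Raynaud de Fitte \cite{KMR}, and Shcherbakov's method was applied by Cheban and Liu \cite{CL}. Zhang and Zheng \cite{ZZ} and Raynaud de Fitte \cite{RdF} developed a stronger notion of almost periodicity, in which the noise is shifted together with time. For L\'evy noise, almost periodic and almost automorphic solutions were considered by Wang and Liu \cite{WL} and Liu and Sun \cite{LS}. Cheng and Liu \cite{ChL} (Gaussian noise) and Huang and Liu \cite{HL} (L\'evy noise) obtained $\mathcal L^2$-bounded recurrent solutions of monotone equations in the variational setting. See also \cite{PZ,Ru} for invariant measures of autonomous equations, and \cite{MA} for bounded solutions with stable noise.

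The work closest to ours is that of X.~Liu and Z.~Liu \cite{LL} on the equation
\begin{align}\label{SDE}
\dd Y(t)=&(AY(t)+f(t,Y(t)))\dd t+g(t,Y(t))\dd W(t)\\
&+\int_{|x|_U<1}F(t,Y(t-),x)\widetilde N(\dd t,\dd x)+\int_{|x|_U\ge1}G(t,Y(t-),x)N(\dd t,\dd x).\nonumber
\end{align}
They assume that the semigroup generated by $A$ satisfies $\|T(t)\|\le K\e^{-\omega t}$ with $\omega>0$, and that the four coefficients are Lipschitz with constant $\mathcal L$, the last two in mean square with respect to the L\'evy measure. Let $b$ be the rate of the large jumps. Their main result \cite[Theorem 4.6]{LL} gives an $\mathcal L^2$-bounded solution whose one-dimensional distributions inherit the recurrence of the coefficients, provided that
\begin{equation}\label{old}
K\mathcal L<\frac{\omega}{2\sqrt{2+8\omega+4b}},
\end{equation}
that $F$ and $G$ satisfy further conditions of some order $p>2$, and that the coefficients are continuous in $t$ uniformly on bounded sets. These hypotheses exclude $\alpha$-stable noise, and they leave open how large $\mathcal L$ may really be.

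We determine the exact range. Under the mean square hypotheses alone, there is an $\mathcal L^2$-bounded recurrent solution as soon as
\begin{equation}\label{new2}
(1+\sqrt b)K\mathcal L+\tfrac32K^2\mathcal L^2<\omega,
\end{equation}
and a recurrent solution bounded in probability as soon as
\begin{equation}\label{new0}
K\mathcal L+K^2\mathcal L^2+b\log\bigl(1+K\mathcal L/\sqrt b\bigr)<\omega .
\end{equation}
For every $K\ge1$, neither inequality can be relaxed, even to an equality (Theorem \ref{sharp}). Both are special cases of our main result, Theorem \ref{main}, which covers every moment order $p\in[0,2]$ and goes beyond \cite{LL} in three other ways.
\begin{enumerate}
\item The large jumps need only have a logarithmic moment. Some such condition is necessary already for Ornstein--Uhlenbeck processes \cite[\S17]{Sato}. The semigroup may be unstable if the large jumps contract.
\item Recurrence holds in probability, or in $p$-th mean, after shifting the noise as in \cite{RdF,ZZ}. It therefore holds for all finite-dimensional distributions.
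\item Pseudo-periodicity and pseudo-recurrence are inherited without Lagrange stability. For the other recurrence properties, pointwise convergence of the coefficients in the state variable suffices.
\end{enumerate}
When $K=1$ and $p=2$, our condition is the familiar dissipativity condition that comes from It\^o's formula, of the kind used in \cite{ChL,HL}. Those papers allow nonlinear monotone operators, which we do not treat. What is new in our threshold is the range $K>1$ or $p<2$, together with its optimality.

The proof conditions on the large jumps and applies the classical renorming $\sup_{a\ge0}\e^{\omega a}\|T(a)\cdot\|$ (see \cite[\S1.5]{Pazy}) to the resulting conditional $\mathcal L^2$ space. Renorming $\HH$ itself would destroy the Hilbert structure that It\^o's formula needs. With the supremum outside the expectation, the formula is still available and no constant is lost. The solution is then dominated by a scalar affine recursion of the type studied in \cite{Brandt}, and it can be constructed by backward iteration, as for random maps that contract on average \cite{DF}.

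Section 2 fixes the setting, and Section 3 contains the a priori estimates. The main theorem is proved in Section 4, stability in Section 5 and optimality in Section 6. Section 7 gives two examples.

\section{Preliminaries}

\subsection{Poisson stable functions and comparability}
Let $(\mathcal Y,d)$ be a complete metric space. We give $C(\R,\mathcal Y)$ the topology of locally uniform convergence and write $\varphi^\tau=\varphi(\tau+\cdot)$. A function $\varphi$ is
\begin{itemize}
\item \emph{Poisson stable} if $\varphi^{t_n}\to\varphi$ along some $t_n\to+\infty$ and along some $t_n\to-\infty$;
\item \emph{pseudo-periodic} if, for each $\varepsilon>0$, the set of $\tau$ with $\sup_td(\varphi(t+\tau),\varphi(t))\le\varepsilon$ is unbounded above and below;
\item \emph{pseudo-recurrent} if, for all $\varepsilon>0$ and $l\in\R$, there is $l'\ge l$ such that every $t_0$ admits $\tau\in[l,l']$ with $d(\varphi(t+\tau),\varphi(t))\le\varepsilon$ for $|t-t_0|\le1/\varepsilon$.
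\end{itemize}
The other classes are defined in \cite[\S2.2]{LL}, and they enter only through the next theorem. Let $\mathfrak M_\varphi$ be the set of sequences $\{t_n\}$ for which $\varphi^{t_n}$ converges.

\begin{theorem}[\cite{Sch,CL}; see {\cite[\S2.3]{LL}}]\label{Shch}
Let $\varphi,\psi$ be continuous functions from $\R$ to complete metric spaces, with $\mathfrak M_\psi\subseteq\mathfrak M_\varphi$. Then each of the following properties passes from $\psi$ to $\varphi$: stationarity, $\tau$-periodicity, quasi-periodicity with given frequencies, almost periodicity, almost automorphy, Birkhoff recurrence, Lagrange stability, Levitan almost periodicity, almost recurrence, Poisson stability.
\end{theorem}

\subsection{L\'evy noise}
Let $\HH$ and $U$ be real separable Hilbert spaces, and let $(\Omega,\mathcal F,(\mathcal F_t)_{t\in\R},\PP)$ satisfy the usual conditions. Let $L$ be a two-sided $U$-valued L\'evy process such that $L(t)-L(s)$ is $\mathcal F_t$-measurable and independent of $\mathcal F_s$ for $s\le t$. Its Wiener part $W$ has trace class covariance $\mathcal Q$. Its jump measure $N$ has intensity $\dd t\,\nu(\dd x)$, and $\widetilde N$ is the compensated measure. Put
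\[
U_0=\{0<|x|_U<1\},\qquad U_1=\{|x|_U\ge1\},\qquad b=\nu(U_1)<\infty .
\]
The atoms of $N$ in $\R\times U_1$ are denoted by $(\tau_i,x_i)$.

For a random variable $X=\Psi(L)$ set $\theta_\tau X=\Psi(L(\tau+\cdot)-L(\tau))$. The maps $\theta_\tau$ form a group and preserve joint laws. We write $\mathcal L^0$ for the space of all $\HH$-valued random variables, and $\mathcal L^p$ for those with a finite $p$-th moment. These spaces are complete for the metrics
\[
d_0(X,X')=\E(1\wedge|X-X'|),\qquad d_p(X,X')=(\E|X-X'|^p)^{1/\max(1,p)}.
\]
For a $\sigma$-algebra $\mathcal A$ put $\|X\|_{\mathcal A}=\E(|X|^2\mid\mathcal A)^{1/2}$. By Jensen's inequality,
\begin{equation}\label{jensen}
\E(1\wedge|X|)\le\E(1\wedge\|X\|_{\mathcal A}),\qquad \E|X|^p\le\E\|X\|_{\mathcal A}^p\quad(0<p\le2).
\end{equation}

\subsection{Hypotheses}
We fix the following \emph{data}: constants $K\ge1$, $\omega\in\R$ and $A_0,L_f,L_g,L_F\ge0$, and Borel functions $c,\ell,h:U_1\to[0,\infty)$. Put
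\[
\kappa=c+K\ell,\qquad w=1+\kappa+Kh,\qquad G_c(t,y,x)=G(t,y,x)+(1-c(x))y.
\]
A large jump thus sends $y$ to $c(x)y+G_c(t,y,x)$. The basic case is $c\equiv1$, where $G_c=G$. Smaller values of $c$ describe jumps that contract.

Let $L_2^0$ be the space of Hilbert--Schmidt operators from $\mathcal Q^{1/2}U$ to $\HH$. We regard $\Theta=(f,g,F,G)$ as a map from $\R\times\HH$ to the Hilbert space
\[
\KK=\HH\times L_2^0\times L^2(U_0,\nu;\HH)\times L^2(U_1,w^{-2}\nu;\HH).
\]
The following conditions are assumed in Sections 3--5.
\begin{enumerate}
\item[(H1)] $A$ generates a $C_0$-semigroup with $\|T(t)\|\le K\e^{-\omega t}$ for $t\ge0$.
\item[(H2)] For every $t$, the maps $f(t,\cdot)$, $g(t,\cdot)$, $F(t,\cdot)$, with values in the first three factors of $\KK$, have Lipschitz constants $L_f$, $L_g$, $L_F$. Each has norm at most $A_0$ at $y=0$.
\item[(H3)] One of the following holds.

(a) For all $t,y,y'$ and $\nu$-almost all $x\in U_1$,
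\[
|G(t,0,x)|\le h(x),\qquad |G_c(t,y,x)-G_c(t,y',x)|\le\ell(x)|y-y'|.
\]

(b) The functions $c,\ell,h$ are constant, and for all $t,y,y'$,
\begin{gather*}
\int_{U_1}|G(t,0,x)|^2\nu(\dd x)\le bh^2,\\
\int_{U_1}|G_c(t,y,x)-G_c(t,y',x)|^2\nu(\dd x)\le b\ell^2|y-y'|^2.
\end{gather*}
\item[(H4)] For every $y$, the map $t\mapsto\Theta(t,y)\in\KK$ is continuous.
\end{enumerate}
Set $\sigma^2=L_g^2+L_F^2$ and $\gamma=-\omega+KL_f+\frac12K^2\sigma^2$, and define
\begin{equation}\label{lambda}
\lambda_0=\gamma+\int_{U_1}\log\kappa\,\dd\nu,\qquad
\lambda_p=\gamma+\frac1p\int_{U_1}(\kappa^p-1)\,\dd\nu\quad(0<p\le2).
\end{equation}
Our threshold conditions are
\begin{align*}
&({\rm C}_0)\qquad \int_{U_1}\log w\,\dd\nu<\infty\quad\text{and}\quad\lambda_0<0,\\
&({\rm C}_p)\qquad \int_{U_1}w^p\,\dd\nu<\infty\quad\text{and}\quad\lambda_p<0\qquad(0<p\le2).
\end{align*}
The value $\lambda_0=-\infty$ is allowed. Since $\log\kappa\le(\kappa^p-1)/p$, condition $({\rm C}_p)$ implies $({\rm C}_0)$.

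\subsection{The space of coefficients}
Let $\mathbb X$ be the set of time-independent maps $\vartheta:\HH\to\KK$ that satisfy (H2) and the chosen alternative of (H3). As $h\le w$ and $\ell+|1-c|\le w$, there is a constant $\Lambda$, depending only on the data and $b$, such that
\begin{equation}\label{Lip}
\|\vartheta(0)\|_\KK\le\Lambda,\qquad\|\vartheta(y)-\vartheta(y')\|_\KK\le\Lambda|y-y'|\qquad(\vartheta\in\mathbb X).
\end{equation}
Choose a dense sequence $\{y_j\}$ in $\HH$ with $|y_j|\le j$, and put
\begin{align*}
d_{\rm pt}(\vartheta,\vartheta')&=\sum_{j\ge1}2^{-j}\bigl(1\wedge\|\vartheta(y_j)-\vartheta'(y_j)\|_\KK\bigr),\\
d_{\rm bd}(\vartheta,\vartheta')&=\sum_{j\ge1}2^{-j}\Bigl(1\wedge\sup_{|y|\le j}\|\vartheta(y)-\vartheta'(y)\|_\KK\Bigr).
\end{align*}
By \eqref{Lip}, $d_{\rm pt}$ metrizes pointwise convergence. Both metrics are complete, because $\mathbb X$ is closed under pointwise limits, and $d_{\rm pt}\le d_{\rm bd}$. Conditions (H2)--(H4) say that $\Theta$ belongs to
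\[
\mathcal C:=C(\R,(\mathbb X,d_{\rm pt})),
\]
and $\mathfrak M_\Theta$ refers to this space. It contains the set $\mathfrak M_{(f,g,F,G)}$ of \cite{LL}, which is defined by uniform convergence on bounded sets.

\subsection{Mild solutions}
For a predictable $\KK$-valued process $\phi=(\phi_1,\dots,\phi_4)$ with locally square integrable paths, we abbreviate
\[
\int\phi\,\dd Z=\int\phi_1\dd u+\int\phi_2\dd W+\int\!\!\int_{U_0}\phi_3\widetilde N(\dd u,\dd x)+\int\!\!\int_{U_1}\phi_4N(\dd u,\dd x).
\]
Operators on $\HH$ act on $\KK$ componentwise. We write $\dd Z_m$ when the last integral is restricted to $\{w\le m\}$. The It\^o isometries and the Cauchy--Schwarz inequality give
\begin{equation}\label{iso}
\E\Bigl|\int_s^t\phi\,\dd Z_m\Bigr|^2\le C_{m,l}\,\E\int_s^t\|\phi(u)\|_\KK^2\dd u\qquad(0\le t-s\le l).
\end{equation}

An adapted, stochastically continuous process has a predictable modification \cite[Chapter 3]{PZ}, and we always use such a modification inside integrals. The integrals do not depend on the choice. For a c\`adl\`ag process one can choose $Y(t-)$, but we do not assume any path regularity.

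\begin{definition}\rm
A \emph{mild solution} of \eqref{SDE} on an interval is an adapted, stochastically continuous process $Y$ whose predictable modification has locally square integrable paths, and such that for all $s\le t$ in the interval, almost surely,
\[
Y(t)=T(t-s)Y(s)+\int_s^tT(t-u)\Theta(u,Y(u))\,\dd Z(u).
\]
\end{definition}

\section{A priori estimates}

\subsection{Estimates on bounded intervals}
Let $S:[0,l]\to L(\HH)$ be strongly continuous, and let $\eta\in\mathcal L^2$ be $\mathcal F_s$-measurable. By \eqref{Lip}, \eqref{iso} and Picard iteration, the truncated equation
\begin{equation}\label{trunc}
Y(t)=S(t-s)\eta+\int_s^tS(t-u)\Theta(u,Y(u))\,\dd Z_m(u),\qquad s\le t\le s+l,
\end{equation}
has a unique adapted, mean square continuous solution, and $\E|Y(t)|^2\le C(1+\E|\eta|^2)$. In this subsection $C$ depends only on $m$, $l$, $\Lambda$, $b$ and a bound for the kernels. In particular, it does not depend on $\Theta\in\mathcal C$.

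Let $\Omega_m(s,t)$ be the event that $w(x_i)\le m$ whenever $s<\tau_i\le t$. Its probability tends to $1$ as $m\to\infty$.

\begin{lemma}\label{ivp}
For every $\mathcal F_s$-measurable $\eta$, equation \eqref{SDE} has a mild solution $Y(t;s,\eta)=Y_\Theta(t;s,\eta)$ on $[s,\infty)$ with initial value $\eta$, unique up to modification. On $\Omega_m(s,t)\cap\{|\eta|\le m\}$ it agrees at time $t$ with the solution $Y_m$ of \eqref{trunc} with $S=T$ and initial value $\eta1_{\{|\eta|\le m\}}$. Moreover, for $s\le r\le t$ and $\tau\in\R$,
\begin{equation}\label{flow}
Y(t;s,\eta)=Y(t;r,Y(r;s,\eta)),\qquad Y_\Theta(t+\tau;s+\tau,0)=\theta_\tau Y_{\Theta^\tau}(t;s,0).
\end{equation}
\end{lemma}

\begin{proof}
If $|\eta|\le m$, let $\rho_m$ be the first $\tau_i>s$ with $w(x_i)>m$. Otherwise let $\rho_m=s$. Then $\rho_m\uparrow\infty$ almost surely.

Let $Y$ be predictable with locally square integrable paths, and suppose that for each $t$ it satisfies the equation of $Y_m$ on $\{t<\rho_m\}$. Put $\rho=\rho_m\wedge\inf\{t:\int_s^t|Y-Y_m|^2\dd u\ge k\}$ and $a(t)=\E1_{\{t<\rho\}}|Y(t)-Y_m(t)|^2$. By \eqref{iso}, $a(t)\le C\int_s^ta(u)\dd u\le Ck$, so $a=0$. Letting $k\to\infty$ gives $Y(t)=Y_m(t)$ on $\{t<\rho_m\}$.

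This applies to $Y_{m'}$ for $m'\ge m$, so the processes $Y_m$ patch together to a mild solution. It also applies to any mild solution, which proves uniqueness. The first identity in \eqref{flow} follows from uniqueness. The second holds for the Picard iterates of \eqref{trunc}, which are functionals of $L$, and it passes to the limit.
\end{proof}

\begin{lemma}\label{pert}
Let $Y$ and $Y'$ solve \eqref{trunc} for $(S,\Theta)$ and $(S',\Theta')$, with the same $\eta$. For a stopping time $\rho\ge s$ put
\begin{align*}
\delta(t)={}&\E|(S-S')(t-s)\eta|^2\\
&+\E\int_s^{t\wedge\rho}\|S(t-u)\Theta(u,Y(u))-S'(t-u)\Theta'(u,Y(u))\|_\KK^2\dd u .
\end{align*}
Then
\[
\E1_{\{t\le\rho\}}|Y(t)-Y'(t)|^2\le C\Bigl(\delta(t)+\int_s^t\delta(u)\dd u\Bigr).
\]
In particular, suppose that the kernels $S_n$ are uniformly bounded, that $S_n(t)\to S(t)$ strongly for $t>0$, and that $\Theta_n\to\Theta$ in $\mathcal C$. Then the corresponding solutions converge in $\mathcal L^2$ at every $t>s$.
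\end{lemma}

\begin{proof}
Add and subtract $S'(t-u)\Theta'(u,Y(u))$ under the integral. By \eqref{Lip} and \eqref{iso}, the left side $a(t)$ satisfies $a(t)\le C\delta(t)+C\int_s^ta(u)\dd u$, and Gronwall's lemma applies. For the last assertion take $\rho=\infty$ and use dominated convergence.
\end{proof}

The next lemma will take the place of the moment conditions of order $p>2$ in \cite{LL}.

\begin{lemma}\label{four}
Fix $m,s,l$, and let $Y$ solve \eqref{trunc} with $S=T$ and $\eta=0$. Then the random variables $\int_s^{s+l}|Y(t)|^4\dd t$, $\Theta\in\mathcal C$, are bounded in probability.
\end{lemma}

\begin{proof}
Let $\phi(u)=\Theta(u,Y(u))$, so that $\E\int_s^{s+l}\|\phi\|_\KK^2\dd u\le C$. Write $\int_s^\cdot\phi\,\dd Z_m=M+V$, where
\[
M=\int_s^\cdot\phi_2\dd W+\int_s^\cdot\!\int_{U_0}\phi_31_{\{|\phi_3|\le1\}}\widetilde N(\dd u,\dd x).
\]
Then $\E[M]_{s+l}\le C$. Since $|\phi_3|1_{\{|\phi_3|>1\}}\le|\phi_3|^2$, the total variation of $V$ on $[s,s+l]$ satisfies $\E\operatorname{Var}V\le C$. For $a\ge1$, the event $E_a=\{[M]_{s+l}<a,\ \operatorname{Var}V\le a\}$ therefore has probability at least $1-C/a$.

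Let $\rho=(s+l)\wedge\inf\{u:[M]_u\ge a\}$. The jumps of $M$ are bounded by $1$, so $[M]_\rho\le a+1$. Fix $t$ and apply the Burkholder--Davis--Gundy inequality to the martingale $r\mapsto\int_s^{r\wedge\rho}T(t-u)\dd M(u)$, $r\le t$. Its terminal value $I(t)$ satisfies $\E|I(t)|^4\le Ca^2$. On $E_a$ we have $|Y(t)|\le Ca+|I(t)|$ almost surely. Hence $\E1_{E_a}\int_s^{s+l}|Y(t)|^4\dd t\le Ca^4$, and Markov's inequality finishes the proof.
\end{proof}

\subsection{The conditional estimate}
Write $c_i=c(x_i)$, and define $\ell_i,h_i,\kappa_i$ in the same way. Let $\G$ be the $\sigma$-algebra generated by the point process $\{(\tau_i,c_i,\ell_i,h_i)\}$ on the whole time axis, and let $\G_s=\G\vee\mathcal F_s$. Under (H3)(b), $\G$ records only the times of the large jumps. For $s\le t$ define
\begin{align*}
\Gamma(s,t)&=\e^{\gamma(t-s)}\prod_{s<\tau_i\le t}\kappa_i,\\
R(s,t)&=\Gamma(s,t)+C_0\int_s^t\Gamma(u,t)\dd u+\sum_{s<\tau_i\le t}(1+Kh_i)\Gamma(\tau_i,t),
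\end{align*}
where $C_0=|\gamma|+KA_0+\sqrt2K^2\sigma A_0+K^2A_0^2$.

\begin{prop}\label{key}
For $s\le t$ and $\mathcal F_s$-measurable $\eta,\eta'$, almost surely,
\begin{align}
\|Y(t;s,\eta)-Y(t;s,\eta')\|_{\G_s}&\le K\Gamma(s,t)|\eta-\eta'|,\label{contr}\\
\|Y(t;s,0)\|_{\G_s}&\le R(s,t).\label{growth}
\end{align}
\end{prop}

\begin{proof}
{\bf Step 1. Reduction to a bounded generator.}
The event $\Omega_m(s,t)\cap\{|\eta|,|\eta'|\le m\}$ belongs to $\G_s$. On it, deleting the atoms with $w(x_i)>m$ changes neither $\Gamma(s,t)$ nor $R(s,t)$. By Lemma \ref{ivp}, it is therefore enough to treat the truncated equation with bounded $\eta,\eta'$. We number the remaining jump times after $s$ as $\tau_1<\tau_2<\cdots$ and put $\tau_0=s$.

Let $B=A+\omega$, and let $B_n=n^2(n-B)^{-1}-n$ be its Yosida approximations. From $\|(n-B)^{-k}\|\le Kn^{-k}$ we get $\|\e^{tB_n}\|\le K$, and $\e^{tB_n}\to\e^{\omega t}T(t)$ strongly \cite[\S1.5]{Pazy}. Thus $B_n-\omega$ satisfies (H1) with the same constants. By Lemma \ref{pert} we may assume that $A$ is bounded. The solutions are then c\`adl\`ag semimartingales whose suprema on bounded intervals are square integrable.

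{\bf Step 2. A common form for the two estimates.}
For \eqref{contr}, let $X$ be the difference of the two solutions and let $\varepsilon>0$ be arbitrary. For \eqref{growth}, let $X=Y(\cdot;s,0)$ and $\varepsilon=1$. Between the times $\tau_i$ we have $\dd X=(AX+\mathfrak a)\dd t+\dd M$. Here $M$ is a stochastic integral against $W$ and $\widetilde N|_{U_0}$, with scalar bracket $\dd\langle M\rangle=v^2\dd t$, and (H2) gives
\begin{equation}\label{av}
|\mathfrak a|\le L_f|X|+\varepsilon A_0,\qquad v\le\sigma|X|+\sqrt2\,\varepsilon A_0 .
\end{equation}
At a large jump, $X(\tau_i)=c_iX(\tau_i-)+J_i$, where
\begin{equation}\label{J}
\|J_i\|_{\G_s}\le\ell_i\|X(\tau_i-)\|_{\G_s}+\varepsilon h_i .
\end{equation}
Under (H3)(a), this follows from the pointwise bounds, since $\ell_i$ and $h_i$ are $\G$-measurable. Under (H3)(b), the mark $x_i$ has law $\nu|_{U_1}/b$ and is independent of $\mathcal F_{\tau_i-}\vee\sigma(\tau_1,\tau_2,\dots)$. This $\sigma$-algebra contains $\G_s$, and the left limits of the solutions at $\tau_i$ are measurable with respect to it. Conditioning on it first gives \eqref{J}.

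From now on we write $\|\cdot\|$ for $\|\cdot\|_{\G_s}$, computed with a regular conditional law of the path $X$ given $\G_s$. Under this law the quantities $\tau_i,c_i,\ell_i,h_i$ are constants. By dominated convergence, $t\mapsto X(t)$ is almost surely c\`adl\`ag for $\|\cdot\|$. Put $T_\omega(a)=\e^{\omega a}T(a)$ and
\[
\mu(t)=\sup_{a\ge0}\|T_\omega(a)X(t)\|,\qquad\text{so that}\qquad\|X(t)\|\le\mu(t)\le K\|X(t)\|.
\]
As $\mu(t)$ is an equivalent norm of $X(t)$, the function $\mu$ is c\`adl\`ag. By \eqref{J},
\begin{equation}\label{mujump}
\mu(\tau_i)\le c_i\mu(\tau_i-)+K\|J_i\|\le\kappa_i\mu(\tau_i-)+\varepsilon Kh_i .
\end{equation}

{\bf Step 3. The estimate between large jumps.}
Fix $q>s$ and put $X_q(t)=\e^{\omega t}T_\omega(q-t)X(t)$ for $t\le q$. Between large jumps,
\[
\dd X_q(t)=\e^{\omega t}T_\omega(q-t)(\mathfrak a\,\dd t+\dd M).
\]
On the $\G$-measurable event that $(r,t]$ contains no $\tau_i$, It\^o's formula yields
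\begin{align*}
|X_q(t)|^2\le{}&|X_q(r)|^2+M_q(t)-M_q(r)\\
&+\int_r^t\e^{2\omega u}\bigl(2K|T_\omega(q-u)X(u)|\,|\mathfrak a(u)|+K^2v(u)^2\bigr)\dd u ,
\end{align*}
where $M_q$ is a real stochastic integral against $W$ and $\widetilde N|_{U_0}$.

The increments of $W$ and $N|_{U_0}$ after time $u$ are independent of $\G_u$. Hence $M_q$ is also a local martingale for the filtration $(\G_u)$. Its supremum is integrable, by \eqref{av}, the Burkholder--Davis--Gundy inequality and $\E\sup_{[s,q]}|X|^2<\infty$. So $\E(M_q(t)-M_q(r)\mid\G_s)=0$. Taking conditional expectations and using \eqref{av}, we obtain
\[
\e^{2\omega t}\|T_\omega(q-t)X(t)\|^2\le\e^{2\omega r}\mu(r)^2+\int_r^t\e^{2\omega u}\psi(\mu(u))\dd u,
\]
where
\[
\psi(z)=2Kz(L_fz+\varepsilon A_0)+K^2(\sigma z+\sqrt2\,\varepsilon A_0)^2 .
\]
Almost surely this holds for all rational $r\le t\le q$ such that $(r,t]$ contains no large jump. By right continuity it then holds whenever $\tau_i\le r\le t<\tau_{i+1}$ and $q\ge t$. The right side does not depend on $q$, so taking the supremum over $q$ gives
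\begin{equation}\label{mucont}
\e^{2\omega t}\mu(t)^2\le\e^{2\omega\tau_i}\mu(\tau_i)^2+\int_{\tau_i}^t\e^{2\omega u}\psi(\mu(u))\dd u,\qquad\tau_i\le t<\tau_{i+1}.
\end{equation}

{\bf Step 4. Comparison.}
Define $\bar\mu\ge0$ by setting $\e^{2\omega t}\bar\mu(t)^2$ equal to the right side of \eqref{mucont}, and let $\zeta=(\bar\mu^2+\varepsilon^2)^{1/2}$. Then $\mu\le\bar\mu$, with equality at each $\tau_i$. Since $\psi$ is nondecreasing, almost everywhere between the jumps we have
\begin{align*}
2\zeta\zeta'&\le-2\omega\bar\mu^2+\psi(\bar\mu)\\
&=2\gamma\bar\mu^2+2(KA_0+\sqrt2K^2\sigma A_0)\varepsilon\bar\mu+2K^2A_0^2\varepsilon^2
\le2\gamma\zeta^2+2C_0\varepsilon\zeta .
\end{align*}
Together with \eqref{mujump}, this gives
\[
\zeta'\le\gamma\zeta+C_0\varepsilon,\qquad\zeta(\tau_i)\le\kappa_i\zeta(\tau_i-)+\varepsilon(1+Kh_i),\qquad\zeta(s)\le K|X(s)|+\varepsilon .
\]
Integrating these linear inequalities, we find
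\[
\|X(t)\|\le\zeta(t)\le K\Gamma(s,t)|X(s)|+\varepsilon R(s,t).
\]
This is \eqref{growth} in the second case. In the first case, letting $\varepsilon\to0$ along a sequence gives \eqref{contr}.
\end{proof}

Put $R(t)=\sup_{s\le t}R(s,t)$. This variable does not depend on $\Theta$, and its law does not depend on $t$.

\begin{lemma}\label{R}
Under $({\rm C}_0)$, we have $R(t)<\infty$ almost surely. Moreover, $(t-s)^{-1}\log\Gamma(s,t)\to\lambda_0$ almost surely, both as $t\to\infty$ and as $s\to-\infty$. Under $({\rm C}_p)$ with $p>0$, we have $\E\Gamma(s,t)^p=\e^{p\lambda_p(t-s)}$ and $\E R(t)^p<\infty$.
\end{lemma}

\begin{proof}
The assertions on $\Gamma$ are the strong law of large numbers and the exponential formula for a Poisson measure.

The function $R(s,\cdot)$ starts at $1$, solves $R'=\gamma R+C_0$ between jumps, and jumps from $R$ to $\kappa_iR+1+Kh_i\le w(x_i)\max(R,1)$. Hence, for $s\in[-n-1,-n]$,
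\[
R(s,-n)\le b_n:=\e^{|\gamma|+C_0}\prod_{-n-1<\tau_i\le-n}w(x_i).
\]
Since $R(s,t)\le\Gamma(r,t)R(s,r)+R(r,t)$ for $s\le r\le t$, it follows that
\[
R(0)\le\sum_{n\ge0}\Gamma(-n,0)\,b_n .
\]
The $b_n\ge1$ are independent and identically distributed. Under $({\rm C}_0)$ we have $\E\log b_0<\infty$, so $n^{-1}\log b_n\to0$ and the series converges almost surely. Under $({\rm C}_p)$ we have $\E b_0^p<\infty$, and the $n$-th term has $p$-th moment $\e^{p\lambda_pn}\E b_0^p$. The series then converges in $p$-th mean.
\end{proof}

\section{Semilinear equations}

\begin{theorem}\label{main}
Assume {\rm(H1)--(H4)} and $({\rm C}_p)$ for some $p\in[0,2]$.
\begin{enumerate}
\item[(i)] Equation \eqref{SDE} has a mild solution $\xi$ on $\R$ that is bounded in probability, and this solution is unique up to modification. It is a functional of $L$. If $p>0$, then $\sup_t\E|\xi(t)|^p<\infty$.
\item[(ii)] The function $\hat\xi(t):=\theta_{-t}\xi(t)$ belongs to $C(\R,\mathcal L^p)$, and $\mathfrak M_\Theta\subseteq\mathfrak M_{\hat\xi}$.
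\item[(iii)] For every $\varepsilon>0$ there is $k\ge1$ such that, for all $t,t'\in\R$,
\[
\sup_{-k\le u\le0,\ |y|\le k}\|\Theta(t+u,y)-\Theta(t'+u,y)\|_\KK\le\frac1k
\quad\Longrightarrow\quad d_0(\hat\xi(t),\hat\xi(t'))\le\varepsilon .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf Step 1. Existence and uniqueness.}
Let $s'\le s\le t$. By \eqref{flow}, Proposition \ref{key} and the tower property,
\[
\|Y(t;s',0)-Y(t;s,0)\|_\G\le K\Gamma(s,t)\|Y(s;s',0)\|_\G\le K\Gamma(s,t)R(s).
\]
By Lemma \ref{R}, the right side tends to $0$ in probability as $s\to-\infty$. In view of \eqref{jensen}, the limit $\xi(t)=\xi_\Theta(t):=\lim_{s\to-\infty}Y(t;s,0)$ exists in $\mathcal L^0$. It is an $\mathcal F_t$-measurable functional of $L$. The conditional Fatou lemma gives
\begin{equation}\label{dom}
\|\xi(t)\|_\G\le R(t),\qquad\|\xi(t)-Y(t;s,0)\|_\G\le K\Gamma(s,t)R(s).
\end{equation}
By the first bound and Lemma \ref{R}, $\xi$ is bounded in probability, and it is bounded in $\mathcal L^p$ if $p>0$.

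By \eqref{contr}, the map $\eta\mapsto Y(t;s,\eta)$ is continuous in probability. Letting $s'\to-\infty$ in $Y(t;s',0)=Y(t;s,Y(s;s',0))$ gives $\xi(t)=Y(t;s,\xi(s))$. Thus $\xi$ is a mild solution on $\R$. If $\xi'$ is another one that is bounded in probability, then
\[
d_0(\xi(t),\xi'(t))\le\E\bigl(1\wedge K\Gamma(s,t)|\xi(s)-\xi'(s)|\bigr)\to0\qquad(s\to-\infty).
\]

{\bf Step 2. Comparability.}
Step 1 applies to every element of $\mathcal C$, so we can define $\Xi:\mathcal C\to\mathcal L^p$ by $\Xi(\Theta)=\xi_\Theta(0)$. By \eqref{flow},
\begin{equation}\label{factor}
\hat\xi(t)=\Xi(\Theta^t).
\end{equation}
Let $Y_\Theta^{m,l}$ solve \eqref{trunc} with $S=T$, $s=-l$ and $\eta=0$. On the $\G$-measurable event $\Omega_m(-l,0)$, Lemma \ref{ivp} and \eqref{dom} give
\begin{equation}\label{split}
\|\Xi(\Theta)-\Xi(\Theta')\|_\G\le2K\Gamma(-l,0)R(-l)+\|Y^{m,l}_\Theta(0)-Y^{m,l}_{\Theta'}(0)\|_\G .
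\end{equation}
Let $\Theta_n\to\Theta$ in $\mathcal C$, and put $D_n=\|\Xi(\Theta)-\Xi(\Theta_n)\|_\G$. For fixed $m$ and $l$, the last term of \eqref{split} with $\Theta'=\Theta_n$ tends to $0$ in mean square, by Lemma \ref{pert}. Choosing first $l$ and then $m$ large, we see that $D_n\to0$ in probability. Also $D_n\le2R(0)$, so $\E D_n^p\to0$ if $p>0$. By \eqref{jensen}, $\Xi$ is continuous, and hence so is $\hat\xi$.

Now let $\Theta^{t_n}\to\widetilde\Theta$ in $\mathcal C$. Whenever $u_n\to u$, we have $\Theta^{t_n+u_n}\to\widetilde\Theta^u$, and so $\hat\xi(t_n+u_n)\to\Xi(\widetilde\Theta^u)$. This means that $\hat\xi^{t_n}$ converges locally uniformly, which proves (ii).

{\bf Step 3. The uniform estimate.}
By \eqref{dom} and Lemma \ref{ivp}, we can fix $l$ and then $m$ such that
\[
d_0(\Xi(\Theta),Y_\Theta^{m,l}(0))\le\varepsilon/3\qquad\text{for all }\Theta\in\mathcal C.
\]
Let $k\ge\max(l,1)$, and suppose that $\Theta,\Theta'\in\mathcal C$ differ by at most $1/k$ on $[-k,0]\times\{|y|\le k\}$. For $|y|>k$, \eqref{Lip} gives $\|\Theta(u,y)-\Theta'(u,y)\|_\KK^2\le16\Lambda^2|y|^4/k^2$. With $Y=Y_\Theta^{m,l}$, we therefore have, for $-l\le t\le0$,
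\[
Q(t):=\int_{-l}^t\|\Theta(u,Y(u))-\Theta'(u,Y(u))\|_\KK^2\dd u\le\frac C{k^2}\Bigl(1+\int_{-l}^0|Y(u)|^4\dd u\Bigr).
\]
Let $\rho$ be the first time at which $Q$ reaches $1/k$, with $\rho=\infty$ if there is none. Lemma \ref{pert} applies with $\delta(t)\le C/k$, and so
\[
d_0(Y^{m,l}_\Theta(0),Y^{m,l}_{\Theta'}(0))\le\frac C{\sqrt k}+\PP\Bigl(1+\int_{-l}^0|Y(u)|^4\dd u\ge\frac kC\Bigr).
\]
By Lemma \ref{four}, the right side is at most $\varepsilon/3$ for some $k$ that does not depend on $\Theta,\Theta'$. Thus $d_0(\Xi(\Theta),\Xi(\Theta'))\le\varepsilon$. Applying this to $\Theta^t$ and $\Theta^{t'}$ proves (iii).
\end{proof}

For $s_1,\dots,s_n\in\R$, let $\pi(t)$ be the law of $(\xi(t+s_1),\dots,\xi(t+s_n))$. We give the space of laws the bounded Lipschitz metric.

\begin{coro}\label{rec}
Under the assumptions of Theorem \ref{main}, the following hold.
\begin{enumerate}
\item[(i)] If $\Theta:\R\to(\mathbb X,d_{\rm pt})$ has one of the properties listed in Theorem \ref{Shch}, then so do $\hat\xi:\R\to\mathcal L^p$ and $\pi$.
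\item[(ii)] If $\Theta:\R\to(\mathbb X,d_{\rm bd})$ is pseudo-periodic or pseudo-recurrent, then $\hat\xi:\R\to\mathcal L^0$ and $\pi$ have the same property.
\item[(iii)] If $\Theta^{t_n}$ converges for $d_{\rm bd}$ uniformly on $\R$, then $\hat\xi^{t_n}$ (in $\mathcal L^0$) and $\pi^{t_n}$ converge uniformly on $\R$.
\end{enumerate}
\end{coro}

\begin{proof}
Since the shifts preserve joint laws, $\pi(t)$ is also the law of $(\theta_{s_j}\hat\xi(t+s_j))_{j\le n}$. The distance from $\pi(t)$ to $\pi(t')$ is thus at most $2\sum_jd_0(\hat\xi(t+s_j),\hat\xi(t'+s_j))$. Hence $\mathfrak M_\Theta\subseteq\mathfrak M_{\hat\xi}\subseteq\mathfrak M_\pi$, and (i) follows from Theorem \ref{Shch}.

By the same bound and Theorem \ref{main}(iii), every $\varepsilon>0$ admits $k,\delta>0$ with the following property. If $d_{\rm bd}(\Theta(t+u),\Theta(t'+u))\le\delta$ for $|u|\le k$, then the values of $\hat\xi$ at $t$ and $t'$ are $\varepsilon$-close, and so are those of $\pi$. Taking $t'=t+\tau$ in the definitions gives (ii). The Cauchy criterion gives (iii).
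\end{proof}

We now specialize to the setting of \cite{LL}. Conditions (E1) and (E2) of that paper are (H2) with $L_f=L_g=L_F=\mathcal L$, together with
\[
\|G(t,0,\cdot)\|_{L^2(U_1,\nu)}\le A_0,\qquad\|G(t,y,\cdot)-G(t,y',\cdot)\|_{L^2(U_1,\nu)}\le\mathcal L|y-y'|.
\]

\begin{coro}\label{LLcase}
Assume {\rm(H1)}, {\rm(E1)} and {\rm(E2)}, and let the coefficients be continuous. Then Theorem \ref{main} and Corollary \ref{rec} hold with $p=0$ under \eqref{new0}, and with $p=2$ under \eqref{new2}. (If $b=0$, the logarithmic term in \eqref{new0} is read as $0$.)
\end{coro}

\begin{proof}
If $b>0$, then (H3)(b) holds with $c=1$, $\ell=\mathcal L/\sqrt b$ and $h=A_0/\sqrt b$. The inequalities $\lambda_0<0$ and $\lambda_2<0$ become \eqref{new0} and \eqref{new2}. If $b=0$, then $\lambda_0=\lambda_2=-\omega+K\mathcal L+K^2\mathcal L^2$, which is negative under either condition.
\end{proof}

\begin{remark}\rm
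For $\omega>0$, condition \eqref{new2} is equivalent to
\[
K\mathcal L<\frac{2\omega}{1+\sqrt b+\sqrt{(1+\sqrt b)^2+6\omega}},
\]
and the right side exceeds $\omega/\sqrt{2+6\omega+2b}$. It is therefore more than twice the bound \eqref{old}. It also exceeds the bounds $\omega/(2\sqrt{1+2\omega+2b})$ and $\omega/\sqrt{5(1+4\omega+2b)}$ under which \cite{LL} obtains existence and stability. For $K=b=1$ and $\omega=4$, conditions \eqref{old}, \eqref{new2} and \eqref{new0} allow $\mathcal L$ up to about $0.32$, $1.10$ and $1.34$, respectively.
\end{remark}

\section{Stability of the bounded solution}

\begin{theorem}\label{stab}
Under the assumptions of Theorem \ref{main}, let $\eta$ be any $\mathcal F_s$-measurable random variable, and put $\Delta(t)=Y(t;s,\eta)-\xi(t)$. For every $\lambda>\lambda_0$, we have $\e^{-\lambda t}\Delta(t)\to0$ in probability as $t\to\infty$, and
\[
\int_s^\infty\e^{-2\lambda t}|\Delta(t)|^2\dd t<\infty\quad\text{almost surely}.
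\]
If $p>0$, then also
\[
\E|\Delta(t)|^p\le K^p\e^{p\lambda_p(t-s)}\,\E|\eta-\xi(s)|^p,\qquad t\ge s.
\]
\end{theorem}

\begin{proof}
By \eqref{contr}, $\|\Delta(t)\|_{\G_s}\le K\Gamma(s,t)|\eta-\xi(s)|$. By Lemma \ref{R}, $\e^{-\lambda t}\Gamma(s,t)$ almost surely decays exponentially. With \eqref{jensen}, this gives the convergence in probability. It also shows that the integral has a finite conditional expectation given $\G_s$, so the integral is finite. The last estimate follows from \eqref{jensen} and Lemma \ref{R}, because $\Gamma(s,t)$ is independent of $\mathcal F_s$.
\end{proof}

\section{Optimality of the threshold}

The examples below rely on the classical fact that rotational noise destabilizes (cf.\ \cite{Kh}). To make the full constant $K$ appear, we combine it with semigroups that converge rapidly to an oblique projection.

\begin{theorem}\label{sharp}
Let $p\in[0,2]$. Take any data with $A_0>0$ that satisfy the integrability condition in $({\rm C}_p)$ but have $\lambda_p\ge0$. Suppose that $\mathcal Q$ has rank at least two, and that $L_F=0$ or $\nu(U_0)=\infty$. Then on $\HH=\ell^2$ there are a generator $A$ and time-independent affine coefficients that satisfy {\rm(H1)}, {\rm(H2)}, {\rm(H3)(a)} and {\rm(H4)} with these data, and have the following property.
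\begin{enumerate}
\item[(i)] If $p=0$, equation \eqref{SDE} has no mild solution on $\R$.
\item[(ii)] If $p>0$, every mild solution $\xi$ on $\R$ has $\E|\xi(0)|^p=\infty$.
\end{enumerate}
\end{theorem}

When $c,\ell,h$ are constant, (H3)(a) implies (H3)(b). In particular, \eqref{new2} and \eqref{new0} are optimal within the class considered in Corollary \ref{LLcase}.

\begin{proof}
{\bf Step 1. A scalar functional diverges.}
Let $V_l=\int_{-l}^0\Gamma(u,0)^2\dd u$. Then $V_\infty=\sum_{n\ge0}\Gamma(-n,0)^2I_n$, where the variables $I_n=\int_{-n-1}^{-n}\Gamma(u,-n)^2\dd u$ are positive, independent and identically distributed.

If $p=0$, then $\log\Gamma(-n,0)$ is a random walk with integrable steps of mean $\lambda_0\ge0$. It is therefore nonnegative infinitely often. Along the successive times $n$ at which this happens, the $I_n$ are again independent with the law of $I_0$, by the strong Markov property. Hence $V_\infty=\infty$ almost surely.

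If $p>0$, then $\E V_\infty^{p/2}=\infty$. Indeed, $V_\infty=I_0+\Gamma(-1,0)^2V'$, where $V'$ is a copy of $V_\infty$ independent of $\Gamma(-1,0)$. A finite moment would thus satisfy $\E V_\infty^{p/2}>\e^{p\lambda_p}\E V_\infty^{p/2}$, which is impossible.

{\bf Step 2. A complex scalar equation.}
Normalizing two coordinates of $W$ in an eigenbasis of $\mathcal Q$ gives independent standard Brownian motions $W_1,W_2$. If $L_F>0$, choose sets $E_j\subset U_0$ with $1\le\nu_j:=\nu(E_j)<\infty$ and $\nu_j\to\infty$, and put $\varphi_j=\nu_j^{-1/2}1_{E_j}$. If $L_F=0$, omit the small jump terms below. Let $z_j$ be the complex solution of
\begin{align*}
\dd z={}&(KL_f-\omega)z\,\dd t+{\rm i}KL_gz\,\dd W_1+\dd W_2\\
&+\int_{U_0}{\rm i}KL_F\varphi_j(x)z(t-)\widetilde N(\dd t,\dd x)+\int_{U_1}(\kappa(x)-1)z(t-)N(\dd t,\dd x)
\end{align*}
with $z(-l)=0$. Let $\Phi_j(u,0)$ be the stochastic exponential of the homogeneous part over $(u,0]$. The compensator of the small jumps only rotates, so
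\[
|\Phi_j(u,0)|^2=\Gamma(u,0)^2\,\e^{-K^2L_F^2|u|}\bigl(1+K^2L_F^2/\nu_j\bigr)^{N((u,0]\times E_j)} .
\]
Given $W_1$ and $N$, the variable $z_j(0)$ is centered Gaussian with second moment $V_{j,l}=\int_{-l}^0|\Phi_j(u,0)|^2\dd u$. One of its two real coordinates has variance at least $V_{j,l}/2$. Hence
\begin{equation}\label{gauss}
\PP\bigl(|z_j(0)|^2\ge V_{j,l}/2\bigm|W_1,N\bigr)\ge0.3 .
\end{equation}
By Doob's inequality, $N((u,0]\times E_j)/\nu_j\to|u|$ uniformly on $[-l,0]$ in probability. Therefore $V_{j,l}\to V_l$ in probability as $j\to\infty$.

{\bf Step 3. Realization in $\mathbb C^2$.}
Choose unit vectors $\mathbf e,\mathbf v\in\mathbb C^2$ with Hermitian product $\langle\mathbf e,\mathbf v\rangle=1/K$, and define complex linear maps by
\[
Py=K\langle y,\mathbf v\rangle\mathbf e,\qquad By=\langle y,\mathbf e\rangle\mathbf v .
\]
Then $P^2=P$, $\|P\|=K$, $\|B\|=1$, $P\mathbf e=\mathbf e$ and $PB\mathbf e=K\mathbf e$. For $M>0$, the operator $A_M=-\omega I-M(I-P)$ generates
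\[
T_M(t)=\e^{-\omega t}\bigl(\e^{-Mt}I+(1-\e^{-Mt})P\bigr).
\]
By convexity, $\|T_M(t)\|\le K\e^{-\omega t}$. Regard $\mathbb C^2$ as a real Hilbert space, and let $Y_{M,j,l}$ be the solution of
\begin{align}\label{block}
\dd Y={}&(A_MY+L_fBY)\dd t+{\rm i}L_gBY\dd W_1+\mathbf e\,\dd W_2\\
&+\int_{U_0}{\rm i}L_F\varphi_j(x)BY(t-)\widetilde N(\dd t,\dd x)\nonumber\\
&+\int_{U_1}\bigl((c(x)-1)I+\ell(x)B\bigr)Y(t-)N(\dd t,\dd x)\nonumber
\end{align}
with $Y(-l)=0$.

As $M\to\infty$, we have $T_M(t)\to\e^{-\omega t}P$ for $t>0$. Because $PB\mathbf e=K\mathbf e$, the process $z_j\mathbf e$ solves the integral form of \eqref{block} with the kernel $\e^{-\omega t}P$. The same is true after truncating the large jumps in both equations. Lemmas \ref{pert} and \ref{ivp} now show that $Y_{M,j,l}(0)\to z_j(0)\mathbf e$ in probability.

Combine this with Steps 1 and 2, using Fatou's lemma if $p>0$. For each $n\ge1$ we can choose first $l_n$, then $j_n$ and then $M_n$, so that $\zeta_n:=2^{-n}A_0Y_{M_n,j_n,l_n}(0)$ satisfies
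\begin{equation}\label{large}
\PP(|\zeta_n|>n)\ge\tfrac14\quad\text{if }p=0,\qquad\qquad\E|\zeta_n|^p\ge n\quad\text{if }p>0 .
\end{equation}

{\bf Step 4. The direct sum.}
Let $\HH=\bigoplus_{n\ge1}\mathbb C^2$. In the $n$-th summand, take equation \eqref{block} with parameters $M_n,j_n$, and multiply its additive term by $2^{-n}A_0$. All summands are driven by the same noise. Since $\|B\|=1$ and $\int\varphi_j^2\dd\nu=1$, the resulting equation satisfies (H1), (H2), (H3)(a) and (H4) with the given data. The $n$-th component of $Y_n:=Y(0;-l_n,0)$ is $\zeta_n$.

Let $\xi$ be a mild solution on $\R$. By linearity, $\xi(0)=X_n+Y_n$, where $X_n$ is the value at time $0$ of the solution without the additive term that starts from $\xi(-l_n)$. Reverse the sign of the increments of $W_2$ after time $-l_n$. This preserves the joint law of $\xi(-l_n)$ and the subsequent noise, leaves $X_n$ unchanged, and replaces $Y_n$ by $-Y_n$. So $X_n-Y_n$ has the law of $\xi(0)$. Since $|Y_n|\le\max(|X_n+Y_n|,|X_n-Y_n|)$, we obtain
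\[
\PP(|\xi(0)|>a)\ge\tfrac12\PP(|\zeta_n|>a)\qquad\text{for all $a>0$ and all $n$}.
\]
If $p=0$, then \eqref{large} gives $\PP(|\xi(0)|>n)\ge1/8$ for all $n$, a contradiction. If $p>0$, it gives $\E|\xi(0)|^p=\infty$.
\end{proof}

\section{Applications}

\begin{example}\rm
Let $L$ be the real symmetric Cauchy process with $\nu(\dd x)=x^{-2}\dd x$. On $\HH=L^2(0,1)$, with Dirichlet boundary conditions, consider
\begin{align*}
\dd u={}&\bigl(\Delta u+3(\cos t+\sin\sqrt2t)\sin u\bigr)\dd t\\
&+\Bigl(1+u(t-)\sin\frac1{2+\cos t+\cos\sqrt2t}\Bigr)\dd L(t).
\end{align*}
This is a heavy-tailed variant of \cite[Example 6.2]{LL}. The noise has no first moment, and both (E1) and (E2) fail. Our hypotheses hold with (H3)(a) and
\begin{gather*}
K=1,\quad\omega=\pi^2,\quad L_f=6,\quad L_g=0,\quad L_F=A_0=\sqrt2,\\
c=1,\quad\ell(x)=h(x)=|x|.
\end{gather*}
The function $\log w=\log(2+2|x|)$ is integrable on $U_1$, and
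\[
\lambda_0=-\pi^2+7+2\int_1^\infty\frac{\log(1+x)}{x^2}\dd x=-\pi^2+7+4\log2<0 .
\]
The coefficients are jointly Levitan almost periodic. Hence exactly one solution on $\R$ is bounded in probability, and its finite-dimensional distributions are Levitan almost periodic. It attracts every solution exponentially, in the sense of Theorem \ref{stab}. Since $\lambda_p\to\lambda_0$ as $p\to0$, the conclusions in $p$-th mean hold for small $p>0$.
\end{example}

\begin{example}\rm
Let $N(t)$ be a Poisson process of rate one, and consider the scalar equation
\[
\dd y=(y+\sin t+\sin\sqrt2t)\,\dd t+\dd W(t)-\tfrac9{10}\,y(t-)\,\dd N(t).
\]
The semigroup is unstable, with $K=1$ and $\omega=-1$. We can take $L_f=L_g=L_F=0$, $c=1/10$ and $\ell=h=0$, so $\lambda_0=1-\log10<0$. By Corollary \ref{rec} and Theorem \ref{stab}, the equation has an exponentially stable solution that is quasi-periodic in distribution with frequencies $1$ and $\sqrt2$. Here the large jumps are the only source of stability.
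\end{example}

\end{document}
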